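\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Cut Sparsifiers Are Spectral Outside a Few Vertices:\\ The Gap Between Cut and Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

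\begin{document}
\maketitle

\begin{abstract}
We prove that every connected weighted graph $G$ on $n$ vertices has, for every $k$, a set $U$ of at most $n/k$ vertices with the following property. Every $\eps$ cut sparsifier of $G$ is also a spectral sparsifier, with error $O(\sqrt{\eps k}+\eps k)$, on all vectors that are constant on $U$. Nothing is assumed about expansion, degrees or weights, and the bound is optimal up to a constant for all $\eps$ and all $k\ge 3$. The set $U$ depends only on $G$ and can be found in polynomial time.

The proof bounds the spectral error by the minimum cuts between the level sets of a vector, and controls these cuts with a Hardy inequality obtained from random spanning trees.

We also prove that the exceptional vertices can account for the whole cost of spectral sparsification. There are graphs in which a spanning tree is a cut sparsifier with error $O(n^{-1/4})$, while every spectral sparsifier with fixed error $\eps$ needs $(1-O(\eps)-o_n(1))\,n/\eps^2$ edges. Up to a constant, this is the largest possible separation between the two notions. The previously known separation in the number of edges, due to Chen, Shi and Trevisan, is a factor of $\pi/2$.

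Finally, we show that cut sparsifiers can be certified. For every $\eps$ cut sparsifier of every graph, a semidefinite program of polynomial size proves that the cut error is $O(\sqrt\eps\log n+\eps\log^2 n)$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected undirected graph with non-negative weights $w_G$ on a set $V$ of $n\ge2$ vertices, and let $\cut_G(S)$ be the total weight of the edges leaving $S\subseteq V$. A weighted graph $H$ on $V$ is an \emph{$\eps$ cut approximation} of $G$ if
\begin{equation}\label{eq.cut}
\forall S\subseteq V\qquad |\cut_H(S)-\cut_G(S)|\le \eps\,\cut_G(S).
\end{equation}
Write $L_G$ for the Laplacian of $G$ and
\[
\|x\|_G^2=x^TL_Gx=\sum_{\{u,v\}}w_G(u,v)(x_u-x_v)^2 .
\]
We call $H$ an \emph{$\eps$ spectral approximation} of $G$ if
\begin{equation}\label{eq.spectral}
\forall x\in\R^V\qquad \big|\,\|x\|_H^2-\|x\|_G^2\,\big|\le\eps\,\|x\|_G^2 .
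\end{equation}
When $H$ is a reweighted subgraph of $G$, these are the cut sparsifiers of Bencz\'ur and Karger \cite{BK96} and the spectral sparsifiers of Spielman and Teng \cite{ST11}. Taking $x$ to be the indicator of $S$ shows that \eqref{eq.spectral} implies \eqref{eq.cut}. This paper is about how much is lost in the other direction.

In the worst case the two notions need the same number of edges, up to a constant. Batson, Spielman and Srivastava \cite{BSS12} construct spectral sparsifiers with $(4+o_\eps(1))n/\eps^2$ edges, and some graphs need $\Omega(n/\eps^2)$ edges even for cuts \cite{ACK16}. Chen, Shi and Trevisan \cite{CST22} gave the first evidence that cuts can be preserved with fewer edges. They showed that, with average degree $d$, a random $\log n$-regular graph can be cut sparsified with error about $2\sqrt{2/\pi}/\sqrt d$, but spectrally sparsified only with error about $2/\sqrt d$. In the number of edges this is a gap of $\pi/2$.

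The positive results we know of, which deduce a spectral statement from \eqref{eq.cut}, need $G$ to expand. When $G$ is the clique they are converses of the expander mixing lemma. Bilu and Linial \cite{BL06} proved such a converse for regular graphs. Chung and Graham \cite{CG02} asked whether small discrepancy forces a small second eigenvalue in sparse graphs. It does not \cite{BN04}, but Alon, Coja-Oghlan, H\`an, Kang, R\"odl and Schacht \cite{ACH10} proved that it does once a set of vertices of small volume is discarded. For $G$ of conductance $\phi$, Koutis, Miller and Peng \cite{KMP14} proved that $\cut_H\le\cut_G$ implies $L_H\preceq (8/\phi)L_G$. Statements of this kind, combined with expander decompositions, are used to compute spectral sparsifiers \cite{CGL20,BBG20}.

Without expansion, \eqref{eq.cut} can be very far from \eqref{eq.spectral}. Add to a cycle a clique with edge weights $\eps/n^2$. No cut changes by more than a factor $1+\eps$, and the smallest non-zero eigenvalue is multiplied by $\Omega(\eps n)$.

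\subsection{Our Results}

Our main result is that in every graph this failure is confined to a small set of vertices. The set can be chosen before $H$ is known.

\begin{restatable}[Main]{theorem}{main}\label{th.main}
For every connected weighted graph $G$ and every integer $k\ge1$ there is a set $U\subseteq V$ with $|U|\le n/k$, computable from $G$ in polynomial time, such that the following holds. For every $\eps>0$, every $\eps$ cut approximation $H$ of $G$, and every $x\in\R^V$ that is constant on $U$,
\[
\big|\,\|x\|_H-\|x\|_G\,\big|\le 50\sqrt{\eps k}\;\|x\|_G .
\]
\end{restatable}

Squaring gives \eqref{eq.spectral} with error $O(\sqrt{\eps k}+\eps k)$ on these vectors. For example, after one percent of the vertices of any graph are identified, every $\eps$ cut sparsifier with $\eps\le1$ becomes an $O(\sqrt\eps)$ spectral sparsifier. Taking $k=n$ gives error $O(\sqrt{\eps n}+\eps n)$ on all vectors. The theorem is an analogue of the result of \cite{ACH10} in which the clique is replaced by an arbitrary graph.

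If $\eps<1$ then $G$ is an $\eps/(1-\eps)$ cut approximation of $H$, so an exceptional set can also be computed from the sparsifier alone. This matters in models where cut sparsifiers are cheaper. For instance, a cut sparsifier of a weighted graph can be recovered from a near-linear number of linear measurements, while a spectral sparsifier needs polynomially more (see \cite{CKL22,CCY26} for the precise models). By Theorem~\ref{th.main}, near-linearly many measurements already give a spectral approximation outside a known set of $n/\log n$ vertices. Appendix~\ref{sec.consequences} records consequences for eigenvalues and for expanders.

The trade-off in Theorem~\ref{th.main} is optimal, even if we may discard arbitrary directions instead of vertices.

\begin{restatable}[Tightness]{theorem}{tight}\label{th.tight}
For every $\eps>0$, every integer $k\ge3$ and infinitely many $n$, there are weighted trees $G$ and $H$ on $n$ vertices such that $H$ is an $\eps$ cut approximation of $G$, and every subspace of $\R^V$ of codimension at most $n/k$ contains a non-constant $x$ with $\|x\|_H\ge\big(1+\frac14\sqrt{\eps k}\big)\|x\|_G$.
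\end{restatable}

One might hope to repair a cut sparsifier on the exceptional set by adding a few edges. Our separation shows that this is impossible in general.

\begin{restatable}[Separation]{theorem}{separation}\label{th.separation}
For infinitely many $n$ there is a weighted graph $G$ on $n$ vertices such that:
\begin{enumerate}
\item a reweighted spanning tree of $G$ is a cut sparsifier of $G$ with error $O(n^{-1/4})$;
\item for every fixed $\eps\in(0,1)$, every $\eps$ spectral approximation of $G$, whether or not it is a subgraph, has at least $(1-o_n(1))\left(\frac{1-\eps}{\eps}\right)^2n$ edges.
\end{enumerate}
There are also simple unweighted graphs that satisfy the second property and have a cut sparsifier with $(1+o_n(1))n$ edges and error $o_n(1)$.
\end{restatable}

No sparsifier has fewer edges than a spanning tree, and for small $\eps$ the lower bound is within a factor $4+o(1)$ of the upper bound of \cite{BSS12} for all graphs. So the largest possible gap between the two notions is $\Theta(1/\eps^2)$.

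A familiar advantage of \eqref{eq.spectral} is that it can be checked in polynomial time. Our last result gives \eqref{eq.cut} an approximate version of this property, with no exceptional set. Say that a graph $F$ on $V$ is \emph{routable} in $G$ if one can send $w_F(u,v)$ units of flow between every pair $u,v$ simultaneously, within the capacities $w_G$. In that case $\cut_F\le\cut_G$.

\begin{restatable}[Certification]{theorem}{certify}\label{th.certify}
Let $c(G,H)$ be the least $c$ for which some $F$ routable in $G$ satisfies
\[
-c\,L_F\preceq L_H-L_G\preceq c\,L_F .
\]
This is the value of a semidefinite program of polynomial size. If $\eps$ is the least number for which \eqref{eq.cut} holds, then
\[
\eps\le c(G,H)\le O\big(\sqrt\eps\,\log n+\eps\log^2n\big).
\]
\end{restatable}

The algorithm of Alon and Naor \cite{AN06} estimates the largest additive error over all cuts. Theorem~\ref{th.certify} concerns the error of each cut relative to its own value.

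\subsection{Techniques in the Upper Bounds}

\subsubsection{From cuts to quadratic forms}

The quantity $\|x\|_G^2$ is an integral, over thresholds $s<t$, of the weight of the edges that join $\{x\le s\}$ directly to $\{x\ge t\}$. The weight between two disjoint sets is a signed sum of three cuts. So \eqref{eq.cut} determines it up to $\eps$ times the boundaries of the two sets. These boundaries may be huge, so we first enlarge each level set to a nearby minimum cut. This leads to a functional $\cN_G(x)$, the same integral with the direct weight replaced by the minimum cut between the two level sets. In Section~\ref{sec.levels} we prove that
\[
\big|\,\|x\|_H-\|x\|_G\,\big|\le2\sqrt{\eps\,\cN_G(x)} .
\]
Integrating over level sets is the classical method behind Cheeger's inequality and Maz'ya's capacitary inequalities \cite{Maz11}. Here it is applied to a difference of two graphs, so it has to preserve cancellation.

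\subsubsection{Choosing the exceptional set}

It remains to find $U$ such that $\cN_G(x)=O(k)\|x\|_G^2$ whenever $x$ vanishes on $U$. We replace each minimum cut by a maximum flow and split its paths by length. Paths with $O(k)$ edges contribute $O(k)\|x\|_G^2$ in any graph. A longer path through a vertex $v$ must leave every small set containing $v$. So the flow on long paths through $v$ is at most about $\theta(v)$, the cheapest boundary of a set of $O(k)$ vertices containing $v$. This reduces the theorem to the Hardy-type inequality
\[
\sum_v\theta(v)x_v^2\le k^2\|x\|_G^2 .
\]
The weights $\theta(v)$ adapt to the local scale of the graph. For this reason we need no bucketing by edge weight and no expander decomposition, and we lose no logarithms.

An edge-switching argument for random spanning trees bounds the trace that measures the failure of this inequality by $O(n/k)$. A barrier argument then removes the failure by deleting $O(n/k)$ vertices. That last step is a simple variant of the lower barrier of \cite{BSS12}. Its use with a number of steps governed by a trace follows Kolla, Makarychev, Saberi and Teng \cite{KMST10}.

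\subsection{Techniques in the Lower Bounds}

Both lower bounds rest on one observation: a long path of heavy edges is expensive to cut but has small conductance. For the separation we take a very unbalanced complete bipartite graph and tie each vertex of the small side to a common root by such a path. For cuts, the small side behaves like a single vertex, so each vertex of the large side needs only one edge. For quadratic forms the paths are negligible, and a Frobenius norm bound forces about $1/\eps^2$ edges per vertex.

\subsection{Additional Remarks and Open Problems}

Our results compare the two notions graph by graph. They do not change the best constant in the worst-case bound $\Theta(n/\eps^2)$ for either notion.

We have not tried to optimize the constant $50$, and we do not know the right power of $\log n$ in Theorem~\ref{th.certify}. Certifying \eqref{eq.cut} contains the non-uniform sparsest cut problem, since $H$ may be $G$ plus a multiple of a demand graph. It would be interesting to know whether some efficient certificate avoids the square root of $\eps$. Our set $U$ is computed from the Laplacian of $G$, and we leave open whether one set can serve all graphs whose cuts are within a constant factor of those of $G$.

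\section{From cuts to quadratic forms}\label{sec.levels}

Fix $x\in\R^V$ and write $A_t=\{v:x_v\ge t\}$ and $B_s=\{v:x_v\le s\}$. For disjoint sets $S,T$, let $w_G(S,T)$ be the total weight of the edges between them. An edge whose endpoints have values $a<b$ joins $A_t$ to $B_s$ exactly when $a\le s<t\le b$, and this triangle has area $(b-a)^2/2$. Therefore
\begin{equation}\label{eq.layer}
\|x\|_G^2=2\iint_{s<t}w_G(A_t,B_s)\dd s\dd t ,
\end{equation}
and the same holds for $H$.

\begin{definition}
For $s<t$ let $\Lambda(s,t)=\min\{\cut_G(S):A_t\subseteq S\subseteq V\setminus B_s\}$, and let
\[
\cN_G(x)=2\iint_{s<t}\Lambda(s,t)\dd s\dd t .
\]
\end{definition}

The integral is finite, because $\Lambda(s,t)=0$ if $A_t$ or $B_s$ is empty. It does not change when a constant is added to $x$. In this section we prove the following.

\begin{theorem}[Level Set Inequality]\label{th.levels}
If $H$ is an $\eps$ cut approximation of $G$, then for every $x\in\R^V$,
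\[
\big|\,\|x\|_H-\|x\|_G\,\big|\le2\sqrt{\eps\,\cN_G(x)} .
\]
\end{theorem}

\begin{lemma}\label{lem.rect}
If $H$ is an $\eps$ cut approximation of $G$ and $S,T$ are disjoint, then
\[
|w_H(S,T)-w_G(S,T)|\le\eps\,(\cut_G(S)+\cut_G(T)).
\]
\end{lemma}
\begin{proof}
In any graph, $2w(S,T)=\cut(S)+\cut(T)-\cut(S\cup T)$. Apply \eqref{eq.cut} to each of the three terms and use $\cut_G(S\cup T)\le\cut_G(S)+\cut_G(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.levels}]
Fix $\eta\in(0,1/2)$. For $s<t$ put $s'=s+\eta(t-s)$ and $t'=t-\eta(t-s)$, so that $s<s'<t'<t$. By the definition of $\Lambda$, taking a complement in the second case, there are sets $S$ and $T$ with
\[
A_t\subseteq S\subseteq A_{t'},\quad \cut_G(S)=\Lambda(t',t),\qquad
B_s\subseteq T\subseteq B_{s'},\quad \cut_G(T)=\Lambda(s,s').
\]
They are disjoint. Since the weights are non-negative, Lemma~\ref{lem.rect} gives
\begin{equation}\label{eq.pointwise}
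w_H(A_t,B_s)\le w_H(S,T)\le w_G(A_{t'},B_{s'})+\eps\big(\Lambda(t',t)+\Lambda(s,s')\big).
\end{equation}
The three maps that send $(s,t)$ to $(s',t')$, to $(t',t)$ and to $(s,s')$ are linear bijections of the half-plane $\{s<t\}$. Their determinants are $1-2\eta$, $\eta$ and $\eta$. Integrating \eqref{eq.pointwise} and using \eqref{eq.layer},
\[
\|x\|_H^2\le\frac{\|x\|_G^2}{1-2\eta}+\frac{2\eps}{\eta}\,\cN_G(x).
\]
Put $1/(1-2\eta)=1+a$, where $a$ ranges over $(0,\infty)$. The right-hand side becomes
\[
(1+a)\|x\|_G^2+(1+1/a)\cdot4\eps\,\cN_G(x),
\]
whose infimum over $a$ is $\big(\|x\|_G+2\sqrt{\eps\,\cN_G(x)}\big)^2$.

Lemma~\ref{lem.rect} is two-sided, so \eqref{eq.pointwise} also holds with $w_G$ and $w_H$ exchanged and $\Lambda$ unchanged. The same computation then gives $\|x\|_G\le\|x\|_H+2\sqrt{\eps\,\cN_G(x)}$.
\end{proof}

\section{The exceptional set}\label{sec.set}

This section involves only the graph $G$, and we write $w_e$, $\cut$ and $L$ without the subscript. We prove the following bound.

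\begin{theorem}[Bound Outside a Small Set]\label{th.set}
For every integer $k\ge1$ one can find in polynomial time a set $U$ with $|U|\le9n/k$ such that $\cN_G(x)\le66k\,\|x\|_G^2$ for every $x$ that is constant on $U$.
\end{theorem}

\subsection{Local Cuts}

Assume that $n\ge2k$, and define
\[
\theta(v)=\min\left\{\frac{\cut(S)}{2-|S|/k}\;:\;v\in S,\ |S|<2k\right\}.
\]
Since $G$ is connected, $\theta(v)>0$. We use two properties, both immediate from the definition.
\begin{enumerate}
\item[(P1)] There is a set $S_v\ni v$ with $|S_v|<2k$ and $\cut(S_v)\le2\theta(v)$.
\item[(P2)] If $v\in S$ and $|S|\le k$, then $\theta(v)\le\cut(S)$.
\end{enumerate}
The denominator makes $\theta$ easy to compute. For $z\ge0$, we have $\theta(v)\ge z$ if and only if $\cut(S)+z|S|/k\ge2z$ for all $S\ni v$. This is one minimum cut computation, after joining every vertex to a new sink with capacity $z/k$. For rational weights, binary search then finds $\theta(v)$ exactly in polynomial time.

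\subsection{Short and Long Paths}

For an edge $e=\{u,v\}$, let $I_e$ be the closed interval with endpoints $x_u$ and $x_v$, and let $|I_e|=|x_u-x_v|$. For $s<t$ we write $\sigma=t-s$, and we let $g_e(s,t)$ be the length of $I_e\cap[s,t]$. For fixed $\sigma$,
\begin{equation}\label{eq.g}
\int_\R g_e(s,s+\sigma)\dd s=\sigma\,|I_e| .
\end{equation}
By the max-flow min-cut theorem there are simple paths $P$ from $A_t$ to $B_s$, with values $f_P\ge0$, such that
\begin{equation}\label{eq.flow}
\sum_Pf_P=\Lambda(s,t)\qquad\text{and}\qquad\sum_{P\ni e}f_P\le w_e\quad\text{for every edge }e .
\end{equation}
Passing to subpaths, we may assume that every interior vertex $v$ of every path has $s<x_v<t$. Each path satisfies $\sum_{e\in P}g_e(s,t)\ge\sigma$.

We first show that only thresholds far from zero matter. Let
\[
\cR=\{(s,t):0<s<t\le2s\}\;\cup\;\{(s,t):2t\le s<t<0\}.
\]

\begin{lemma}\label{lem.region}
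$\cN_G(x)\le8\iint_\cR\Lambda(s,t)\dd s\dd t$.
\end{lemma}
\begin{proof}
Shrinking the interval $[s,t]$ can only increase $\Lambda$. If $s+t\ge0$ then $t\ge\sigma/2$, so the pair $(t-\sigma/4,t)$ lies in the first part of $\cR$. The map $(s,t)\mapsto(t-\sigma/4,t)$ is linear with determinant $1/4$. Hence the integral of $\Lambda$ over $\{s<t,\ s+t\ge0\}$ is at most four times its integral over the first part of $\cR$. For $s+t<0$, use $(s,s+\sigma/4)$ and the second part.
\end{proof}

\begin{lemma}\label{lem.paths}
If $n\ge2k$, then for every $x\in\R^V$,
\[
\cN_G(x)\le64k\,\|x\|_G^2+\frac2k\sum_v\theta(v)x_v^2 .
\]
If $n<2k$, then $\cN_G(x)\le16k\,\|x\|_G^2$.
\end{lemma}
\begin{proof}
Call a path in \eqref{eq.flow} \emph{long} if it has at least $2k$ interior vertices, and \emph{short} otherwise. Split $\Lambda=\Lambda_{\rm short}+\Lambda_{\rm long}$ accordingly.

A short path has at most $2k$ edges. Its edges with $|I_e|<\sigma/(4k)$ therefore contribute at most $\sigma/2$ to $\sum_{e\in P}g_e$, and the other edges contribute at least $\sigma/2$. By the capacity constraints,
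\[
\Lambda_{\rm short}(s,t)\le\frac2\sigma\sum_{e:\ \sigma\le4k|I_e|}w_e\,g_e(s,t).
\]
By \eqref{eq.g}, the integral of the right-hand side over the whole half-plane is
\[
\sum_ew_e\int_0^{4k|I_e|}2|I_e|\dd\sigma=8k\,\|x\|_G^2 .
\]
If $n<2k$ there are no long paths, and the second claim follows.

Now let $n\ge2k$. A long path through $v$ does not fit inside $S_v$, so it uses an edge leaving $S_v$. By (P1), the long paths through $v$ have total value at most $2\theta(v)$. We sum this over the vertices with $s<x_v<t$. Each long path is counted at least $2k$ times, so
\[
\Lambda_{\rm long}(s,t)\le\frac1k\sum_{v:\ s<x_v<t}\theta(v).
\]
For $x_v>0$, the set of $(s,t)\in\cR$ with $s<x_v<t$ has area $\int_{x_v/2}^{x_v}(2s-x_v)\dd s=x_v^2/4$. The area is also $x_v^2/4$ for $x_v\le0$, by symmetry. Hence
\[
\iint_\cR\Lambda\le8k\,\|x\|_G^2+\frac1{4k}\sum_v\theta(v)x_v^2,
\]
and Lemma~\ref{lem.region} finishes the proof.
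\end{proof}

\subsection{The Trace Bound}

Let $\Theta$ be the diagonal matrix with entries $\theta(v)$.

\begin{lemma}\label{lem.trace}
If $n\ge2k$, then $\tau:=\tr\big(\Theta\,(k^2L+\Theta)^{-1}\big)\le2n/k$.
\end{lemma}
\begin{proof}
Let $q_v=\theta(v)/k^2$, let $Q=\Theta/k^2$, and write $q(S)=\sum_{v\in S}q_v$. Add a new vertex $\infty$ to $G$, joined to each $v$ by a \emph{root edge} of weight $q_v$. The weight $w(F)$ of a forest is the product of its edge weights. Let $Z$ be the total weight of the spanning trees of the new graph, and draw a spanning tree $T$ with probability $w(T)/Z$.

By Kirchhoff's formula \cite[Chapter 4]{LP16}, an edge belongs to $T$ with probability equal to its weight times its effective resistance. For the root edge at $v$ this is $q_v\,((L+Q)^{-1})_{vv}$. Hence $\tau$ is the expected number of root edges in $T$.

Removing a root edge from $T$ separates a set $S\subseteq V$ from $\infty$, and different root edges give disjoint sets. So at most $n/k$ root edges have $|S|>k$. It remains to count the others.

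For a spanning forest $F$ with two components, let $S_F$ be the component that does not contain $\infty$. Pairs consisting of a spanning tree and one of its $n$ edges correspond bijectively to pairs consisting of such a forest and an edge joining its components. Summing the weights of all pairs,
\[
\sum_Fw(F)\big(\cut(S_F)+q(S_F)\big)=nZ .
\]
If $|S|\le k$, then (P2) gives $q(S)\le|S|\cut(S)/k^2\le\cut(S)/k$. By the same bijection, the expected number of root edges with $|S|\le k$ is
\[
\frac1Z\sum_{F:\ |S_F|\le k}w(F)\,q(S_F)\le\frac1{kZ}\sum_Fw(F)\cut(S_F)\le\frac nk. \qedhere
\]
\end{proof}

\subsection{Selecting the Vertices}

For $W\subseteq V$, let $M_W$ denote the principal submatrix of $M$ indexed by $W$.

\begin{lemma}\label{lem.select}
Let $M\succeq0$ be indexed by $V$, and let $\tau=\tr(M+I)^{-1}$. There is a set $U$ with $|U|\le\lceil4\tau\rceil$ such that $M_{V\setminus U}\succeq I$. It is found by a greedy algorithm.
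\end{lemma}
\begin{proof}
Let $\delta=1/(2\tau)$. We maintain a set $W$ and a number $\ell$ with
\[
M_W-\ell I\succ0\qquad\text{and}\qquad\tr(M_W-\ell I)^{-1}\le\tau ,
\]
starting from $W=V$ and $\ell=-1$. Each step raises $\ell$ by $\delta$ and removes one element of $W$. After $\lceil4\tau\rceil$ steps we have $\ell\ge1$, and we take $U=V\setminus W$. If $W$ becomes empty earlier there is nothing to prove.

Let $P=(M_W-\ell I)^{-1}$. Every eigenvalue $p$ of $P$ has $\delta p\le1/2$. So $P'=(M_W-(\ell+\delta)I)^{-1}$ is positive definite, with eigenvalues $p'=p/(1-\delta p)\in[p,2p]$. Since $p'-p=\delta pp'\le\delta p'^2$, we get
\[
\tr P'\le2\tau\qquad\text{and}\qquad\tr P'\le\tr P+\delta\tr(P'^2).
\]
By the Schur complement formula, deleting row and column $u$ from $M_W-(\ell+\delta)I$ lowers the trace of its inverse by $(P'^2)_{uu}/P'_{uu}$. The numerators sum to $\tr(P'^2)$ and the denominators sum to $\tr P'\le1/\delta$. So the largest ratio is at least $\delta\tr(P'^2)$, and deleting that index restores the invariant.
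\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{th.set}]
If $n<2k$, take $U=\emptyset$ and use Lemma~\ref{lem.paths}. Otherwise apply Lemma~\ref{lem.select} to $M=k^2\Theta^{-1/2}L\Theta^{-1/2}$. By Lemma~\ref{lem.trace} we have $\tr(M+I)^{-1}\le2n/k$, so $|U|\le8n/k+1\le9n/k$. For every $x$ that vanishes on $U$ we obtain the Hardy inequality
\[
\sum_v\theta(v)x_v^2\le k^2\|x\|_G^2 ,
\]
and Lemma~\ref{lem.paths} gives $\cN_G(x)\le66k\|x\|_G^2$. Both sides are unchanged by adding a constant to $x$, so the bound holds for all $x$ that are constant on $U$.

The greedy steps only involve $\Theta_W$ and the inverses of the matrices $k^2L_W-\ell\,\Theta_W$. For rational weights they run in polynomial time in exact arithmetic.
\end{proof}

\main*

\begin{proof}
Apply Theorem~\ref{th.set} with $9k$ in place of $k$. Then $|U|\le n/k$, and $\cN_G(x)\le594k\|x\|_G^2$ whenever $x$ is constant on $U$. The claim follows from Theorem~\ref{th.levels}, since $2\sqrt{594}<50$.
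\end{proof}

\section{Certifying cut sparsifiers}\label{sec.certify}

Let $\cF$ be the set of graphs routable in $G$. It is compact and convex, and it contains $G$. For edge lengths $\ell\ge0$, let $\dist_\ell$ be the shortest path distance in $G$. For a non-negative function $d$ on pairs of vertices, linear programming duality for multicommodity flows gives
\begin{equation}\label{eq.dual}
\mu(d):=\max_{F\in\cF}\sum_{\{u,v\}}w_F(u,v)\,d(u,v)=\min\Big\{\sum_ew_e\ell_e:\ \ell\ge0,\ \dist_\ell\ge d\Big\}.
\end{equation}
We relate $\cN_G$ to the right-hand side.

\begin{lemma}\label{lem.lengths}
If $(x_u-x_v)^2\le\dist_\ell(u,v)$ for all $u,v$, then $\cN_G(x)\le(10+2\ln2n)\sum_ew_e\ell_e$.
\end{lemma}
\begin{proof}
Fix $s<t$ and consider the paths in \eqref{eq.flow}. Each has length at least $\sigma^2$ and fewer than $n$ edges, so its edges with $\ell_e\ge\sigma^2/(2n)$ have total length at least $\sigma^2/2$. It follows that the sum of $\min\{1,\ell_e/\sigma^2\}$ over these edges is at least $1/2$. Also, $I_e$ meets $[s,t]$ for every edge $e$ of the path. Therefore
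\[
\Lambda(s,t)\le2\sum_{\substack{e:\ \sigma^2\le2n\ell_e\\ I_e\cap[s,t]\ne\emptyset}}w_e\min\{1,\ell_e/\sigma^2\}.
\]
For fixed $\sigma$, the set of $s$ for which $I_e$ meets $[s,s+\sigma]$ has measure $\sigma+|I_e|\le\sigma+\sqrt{\ell_e}$. Hence
\[
\cN_G(x)\le4\sum_ew_e\int_0^{\sqrt{2n\ell_e}}\big(\sigma+\sqrt{\ell_e}\big)\min\{1,\ell_e/\sigma^2\}\dd\sigma .
\]
The range $\sigma\le\sqrt{\ell_e}$ contributes $\frac32\ell_e$ to the integral, and the rest contributes at most $(1+\frac12\ln2n)\ell_e$.
\end{proof}

The lemma also shows that $\cN_G$ is close to the right quantity in every graph. By \eqref{eq.dual}, for every $x$ there is a routable $F$ with $\|x\|_F^2\ge\cN_G(x)/O(\log n)$. Then $H=G+\eps F$ is an $\eps$ cut approximation of $G$ with $\|x\|_H^2-\|x\|_G^2\ge\eps\,\cN_G(x)/O(\log n)$.

\certify*

\begin{proof}
Take as variables $c$, the weights of $cF$, and a multicommodity flow that routes $cF$ within the capacities $c\,w_G$. All constraints are then linear or semidefinite. For a feasible solution, the indicator vector of a set $S$ gives
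\[
|\cut_H(S)-\cut_G(S)|\le c\,\cut_F(S)\le c\,\cut_G(S),
\]
so $\eps\le c(G,H)$.

For the upper bound, let $X\succeq0$ and let $x$ be a centered Gaussian vector with covariance $X$. Put $d(u,v)=\E(x_u-x_v)^2$ and $\mu=\mu(d)$, so that $\mu=\max_{F\in\cF}\langle L_F,X\rangle$. Let $\ell$ attain the minimum in \eqref{eq.dual}.

Let $Y$ be the maximum of $(x_u-x_v)^2/d(u,v)$ over the pairs with $d(u,v)>0$, with $Y=0$ if there are none. The remaining pairs have $x_u=x_v$ almost surely. As $Y$ is a maximum of at most $n^2$ squared standard Gaussians, $\E Y=O(\log n)$. Lemma~\ref{lem.lengths}, applied with the lengths $Y\ell$, gives
\[
\E\cN_G(x)=O(\log^2n)\,\mu .
\]
Since $G\in\cF$, we also have $\E\|x\|_G^2\le\mu$. By Theorem~\ref{th.levels},
\[
\big|\,\|x\|_H^2-\|x\|_G^2\,\big|\le4\sqrt{\eps\,\cN_G(x)}\;\|x\|_G+4\eps\,\cN_G(x).
\]
Taking expectations and using the Cauchy--Schwarz inequality,
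\[
|\langle L_H-L_G,X\rangle|\le c_0\max_{F\in\cF}\langle L_F,X\rangle ,
\]
where $c_0=O(\sqrt\eps\log n+\eps\log^2n)$ does not depend on $X$.

Now apply the minimax theorem on $\cF\times\{X\succeq0:\tr X=1\}$, once for each sign. It gives $F_+,F_-\in\cF$ with $\pm(L_H-L_G)\preceq c_0L_{F_\pm}$. The graph $F=(F_++F_-)/2$ is feasible with $c=2c_0$.
\end{proof}

\section{Separation Between Cut and Spectral Sparsification}\label{sec.separation}

\subsection{Tightness of the Main Theorem}

\tight*

\begin{proof}
Let $h=k-2$ and $m\ge2$. Take $m$ gadgets that share a root $o$. Each gadget has a path of $h$ unit edges from $o$ to a vertex $p$, and one more vertex $q$. In $G$ the vertex $q$ is joined to $o$ with weight $\eps$. In $H$ it is joined to $p$ with weight $\eps$ instead. There are $n=m(k-1)+1<mk$ vertices.

Moving the edge changes a cut only if the cut separates $o$ from $p$. In that case the change is at most $\eps$, and the cut contains a unit edge of that gadget's path. So $H$ is an $\eps$ cut approximation of $G$.

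Let $t=\sqrt{\eps h}$. In one gadget set $x_o=0$, $x_q=1$ and $x_p=-t$, and interpolate linearly along the path. Set $x=0$ elsewhere. Then
\[
\|x\|_G^2=\eps+\frac{t^2}h=2\eps,\qquad
\|x\|_H^2=\eps(1+t)^2+\frac{t^2}h=2\eps\Big(1+t+\frac{t^2}2\Big).
\]
Since $h\ge k/3$, we get $\|x\|_H/\|x\|_G\ge1+t/2\ge1+\frac14\sqrt{\eps k}$. The $m$ vectors obtained from the different gadgets are orthogonal for both quadratic forms, so the same ratio holds on their span. This span has dimension $m>n/k$. It therefore meets every subspace of codimension at most $n/k$ in a non-zero vector, which is non-constant because it vanishes at $o$.
\end{proof}

To make $H$ a subgraph of $G$, add its missing edges to $G$ with a tiny weight. This changes the cut error and the ratio by arbitrarily small amounts.

\subsection{The Spectral Lower Bound}

The next lemma covers both constructions in Theorem~\ref{th.separation}.

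\begin{lemma}\label{lem.lower}
Let $V$ contain a set of $m$ vertices, called leaves, and $r$ disjoint sets $X_1,\dots,X_r$ of other vertices. Let $\varphi_i\in\R^V$ be supported on $X_i$. For $y\in\R^r$ and $z\in\R^m$, let $x(y,z)$ equal $z$ on the leaves and $\sum_iy_i\varphi_i$ elsewhere. Suppose that, for some $\alpha>0$ and all $y,z$,
\begin{equation}\label{eq.form}
\alpha\,\|x(y,z)\|_G^2=\Big(1+\frac1r\Big)\frac mr\,\|y\|_2^2+\|z\|_2^2-\frac2r\,z^TJy ,
\end{equation}
where $J$ is the $m\times r$ all-ones matrix. If $\eps'=\eps\sqrt{1+1/r}<1$, then every $\eps$ spectral approximation of $G$ has at least
\[
m\left(\frac{1-\eps'}{\eps'+1/\sqrt r}\right)^2
\]
edges.
\end{lemma}
\begin{proof}
Let $H$ be such an approximation. Rescale both graphs so that $\alpha=1$. Define an $m\times r$ matrix $B$ by $B_{vi}=\sum_{u\in X_i}w_H(v,u)\varphi_i(u)$. A non-zero entry requires an edge from $v$ to $X_i$, so $H$ has at least as many edges as $B$ has non-zero entries.

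The difference $\|x(y,-z)\|^2-\|x(y,z)\|^2$ equals $4z^TBy$ in $H$, and $4z^T(J/r)y$ in $G$. Applying \eqref{eq.spectral} to both vectors,
\[
4\,|z^T(B-J/r)y|\le2\eps\Big(\Big(1+\frac1r\Big)\frac mr\|y\|_2^2+\|z\|_2^2\Big).
\]
Scaling $y$ so that the two terms on the right are equal shows that the operator norm of $B-J/r$ is at most $\eps'\sqrt{m/r}$. This matrix has rank at most $r$. Hence
\[
\|B\|_F\le\|B-J/r\|_F+\|J/r\|_F\le\sqrt m\,\big(\eps'+1/\sqrt r\big),
\]
and
\[
\ones^TB\ones\ge m-\sqrt{mr}\cdot\eps'\sqrt{m/r}=m(1-\eps').
\]
By the Cauchy--Schwarz inequality, $B$ has at least $(\ones^TB\ones)^2/\|B\|_F^2$ non-zero entries.
\end{proof}

\subsection{Completing the Proof}

\separation*

\begin{proof}
\emph{The weighted construction.} Let $r\ge2$. Take a root $o$ and $r$ paths that start at $o$ and are otherwise disjoint. Each path has $2r^2$ edges of weight $2r^4$, and its far endpoint is called a \emph{hub}. Add $m=r^4$ leaves, each joined to every hub with weight $1/r$. Then $n=r^4+2r^3+1$.

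Let $T$ be the spanning tree that keeps the paths and joins each leaf to a single hub with weight $1$, with $r^3$ leaves per hub. In both $G$ and $T$, the leaf edges have total weight $1$ at each leaf and $r^3$ at each hub.

Consider a set $S$. Taking the complement if necessary, assume $o\notin S$. Let $j$ be the number of hubs in $S$. The paths contribute the same amount to $\cut_G(S)$ and $\cut_T(S)$, and this amount is at least $2r^4j$. If the hubs were removed from $S$, the leaf edges would contribute the number of leaves in $S$, in both graphs. Putting the hubs back changes each of these contributions by at most $r^3j$. Therefore
\[
|\cut_T(S)-\cut_G(S)|\le2r^3j\le\cut_G(S)/r ,
\]
which proves the first property.

Let $X_i$ be the $i$th path without $o$, and let $\varphi_i$ grow linearly along it from $0$ at $o$ to $1$ at the hub. The path contributes $r^2y_i^2=(m/r^2)\,y_i^2$ to $\|x(y,z)\|_G^2$. The leaf edges contribute $\frac1r\sum_{v,i}(z_v-y_i)^2$. So \eqref{eq.form} holds with $\alpha=1$. As $r\to\infty$ we have $m/n\to1$ and $\eps'\to\eps$, and Lemma~\ref{lem.lower} gives the second property.

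\emph{The unweighted construction.} Let $b=r^7$. Replace the root by a layer $O$ of $b$ vertices. Replace each of the $r$ paths by a chain of $r^2$ further layers of $b$ vertices, with complete bipartite graphs between consecutive layers, starting from $O$. Call the vertices in the last layer of each chain hubs. Add $m=r^{13}$ leaves, divided into $b$ classes of size $r^6$. Join each leaf of the $a$th class to the $a$th hub of every chain. The graph is simple and unweighted, and $n=m+O(r^{10})$.

Let $X_i$ be the $i$th chain without $O$, and let $\varphi_i$ equal $h/r^2$ on its $h$th layer. The chain contributes $(b^2/r^2)y_i^2=(m/r)\,y_i^2$ to $\|x(y,z)\|_G^2$, and the leaf edges contribute $\sum_{v,i}(z_v-y_i)^2$. So \eqref{eq.form} holds with $\alpha=1/r$, and the second property follows as before.

For the cut sparsifier, let each leaf keep one edge, with weight $r$, so that each hub keeps $r^5$ leaves. The leaf edges then have the same total weight as before at every vertex, namely $r$ at a leaf and $r^6$ at a hub. Consider a set $S$. Taking the complement if necessary, assume that it contains at most half of $O$.

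Let $p_0\le1/2$ and $p_1,\dots,p_{r^2}$ be the densities of $S$ in $O$ and in the layers of one chain. The edges between layers $h-1$ and $h$ contribute
\[
b^2\big(p_{h-1}(1-p_h)+p_h(1-p_{h-1})\big)
\]
to the cut. This is at least $b^2p_1/2$ for $h=1$, and at least $b^2|p_h-p_{h-1}|$ for every $h$. So the chain contributes at least $b^2p_{r^2}/2$. If $S$ contains $j$ hubs in total, it follows that $\cut_G(S)\ge jb/2$. As in the weighted case, the rewiring changes the cut by at most $2r^6j\le(4/r)\cut_G(S)$.

Finally, the union of $O$ and the chains has $O(r^{10})$ vertices. By \cite{BSS12}, every graph on $N$ vertices has a spectral sparsifier with error $1/r$ and $O(r^2N)$ edges. Replace this part of the graph by such a sparsifier. The result has $m+O(r^{12})=(1+o_n(1))n$ edges and cut error at most $5/r$.
\end{proof}

In the weighted construction, $G$ and $T$ have the same quadratic form on all vectors that are constant on the hubs. So $O(n^{1/4})$ exceptional vertices are enough to raise the number of edges from $n-1$ to $\Omega(n/\eps^2)$.

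\appendix

\section{Eigenvalues, Expanders and Spanning Trees}\label{sec.consequences}

Throughout this appendix, $H$ is an $\eps$ cut approximation of $G$. The first consequence is that the cuts of a graph determine its Laplacian spectrum $\lambda_1\le\dots\le\lambda_n$ multiplicatively, up to a small shift of the index.

\begin{corollary}
Let $k\ge1$ be an integer, $j=\lfloor n/k\rfloor$ and $\gamma=50\sqrt{\eps k}$. For $1\le i\le n-j$,
\[
\lambda_i(L_H)\le(1+\gamma)^2\lambda_{i+j}(L_G),\qquad\text{and if }\gamma\le1,\qquad\lambda_{i+j}(L_H)\ge(1-\gamma)^2\lambda_i(L_G).
\]
\end{corollary}
\begin{proof}
The vectors that are constant on $U$ form a subspace of codimension at most $j$. Intersect it with the span of the lowest $i+j$ eigenvectors of $L_G$ for the first bound, and of $L_H$ for the second. In both cases the intersection has dimension at least $i$. Now apply Theorem~\ref{th.main} and the Courant--Fischer theorem.
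\end{proof}

For expanders no exceptional set is needed. Together with Cheeger's inequality, the next bound recovers the result of \cite{KMP14} up to a constant, and extends it to small $\eps$.

\begin{corollary}
If the normalized Laplacian of $G$ has spectral gap $\lambda$, then for every $x\in\R^V$,
\[
\big|\,\|x\|_H-\|x\|_G\,\big|\le6\,\lambda^{-1/4}\sqrt\eps\;\|x\|_G .
\]
\end{corollary}
\begin{proof}
Shift $x$ so that $\sum_v\deg(v)x_v=0$, where $\deg$ is the weighted degree in $G$. Then $\sum_v\deg(v)x_v^2\le\|x\|_G^2/\lambda$. By \eqref{eq.flow}, we have $\Lambda(s,t)\le\sigma^{-1}\sum_ew_eg_e(s,t)$. If $(s,t)\in\cR$ and $g_e(s,t)>0$ for $e=\{u,v\}$, then $\sigma\le\max\{|x_u|,|x_v|\}$. By Lemma~\ref{lem.region}, \eqref{eq.g} and the Cauchy--Schwarz inequality,
\[
\cN_G(x)\le8\sum_{e=\{u,v\}}w_e\,|I_e|\max\{|x_u|,|x_v|\}\le\frac8{\sqrt\lambda}\,\|x\|_G^2 .
\]
Now apply Theorem~\ref{th.levels}.
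\end{proof}

We end with an averaged counterpart of Theorem~\ref{th.main}. It follows directly from the classical forest formula for effective resistance and may well be known.

\begin{proposition}
Let $\eps<1$, and let $Z_G$ and $Z_H$ be the total weights of the spanning trees of $G$ and $H$. Then
\[
(1-\eps)^{n-1}\le Z_H/Z_G\le(1+\eps)^{n-1}.
\]
\end{proposition}
\begin{proof}
Let $\mu_1,\dots,\mu_{n-1}$ be the non-zero eigenvalues of $L_G^+L_H$. Their product is $Z_H/Z_G$, by the matrix-tree theorem. The effective resistance $R_G(u,v)$ is $1/Z_G$ times the total weight of the two-component spanning forests of $G$ that separate $u$ from $v$. Writing $S_F$ for either component of such a forest $F$,
\[
\sum_i\mu_i=\sum_{\{u,v\}}w_H(u,v)R_G(u,v)=\frac1{Z_G}\sum_Fw_G(F)\cut_H(S_F).
\]
With $\cut_G$ in place of $\cut_H$, the right-hand side equals $n-1$. Hence $\sum_i\mu_i\le(1+\eps)(n-1)$. Exchanging the two graphs gives $\sum_i1/\mu_i\le(n-1)/(1-\eps)$. Both bounds now follow from the inequality of arithmetic and geometric means.
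\end{proof}

\end{document}
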